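\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\A{\mathbf A}\def\B{\mathbf B}\def\C{\mathbf C}\def\D{\mathbf D}
\def\H{\mathbf H}\def\I{\mathbf I}\def\M{\mathbf M}\def\P{\mathbf P}
\def\R{\mathbf R}\def\S{\mathbf S}\def\U{\mathbf U}\def\V{\mathbf V}
\def\W{\mathbf W}\def\X{\mathbf X}\def\Y{\mathbf Y}\def\Z{\mathbf Z}
\def\a{\mathbf a}\def\e{\mathbf e}\def\u{\mathbf u}\def\v{\mathbf v}\def\x{\mathbf x}
\def\E{\mathbb E}\def\Real{\mathbb R}

\title{A Short Analysis of the Block-Nystr\"om Method\\ with Nearly-Linear Time Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

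\begin{document}
\maketitle

\begin{abstract}
The Block-Nystr\"om method of Garg and Derezi\'nski approximates a positive semidefinite matrix to within a factor $O(\alpha)$, after regularization, by averaging $\tilde O(\alpha)$ small Nystr\"om approximations. Its analysis rests on a bound for expected projections that comes from determinantal point processes, and on a recursion of inexact accelerated solvers. We give a short proof of their main theorem, for the same construction, that needs neither. A second moment calculation replaces the first ingredient, and one quadratic polynomial per level replaces the second. The only results we quote are the matrix Chernoff bound and a standard algorithm for estimating ridge leverage scores. The proof also removes the factor $\alpha^{o(1)}$ from the cost of applying the regularized inverse.
\end{abstract}

\section{Introduction}

Kernel methods and second-order optimization often call for a cheap substitute for a large positive semidefinite (psd) matrix $\A\in\Real^{n\times n}$. The Nystr\"om method \citep{ws} builds one from a list $S$ of landmark coordinates, as $\hat\A_S=\A_{:,S}\A_{S,S}^\dagger\A_{S,:}$. For a regularizer $\lambda>0$, the quality of a substitute $\hat\A$ is measured by the condition
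\begin{align}
\text{($\lambda$-regularized $\alpha$-approximation)}\qquad
\alpha^{-1}(\A+\lambda\I)\preceq\hat\A+\lambda\I\preceq\A+\lambda\I. \label{eq:approx}
\end{align}
Sampling by ridge leverage scores achieves $\alpha=2$ with $\tilde O(d_\lambda(\A))$ landmarks, where $d_\lambda(\A)=\tr(\A(\A+\lambda\I)^{-1})$ is the effective dimension \citep{am,mm}.

When $d_\lambda(\A)$ is large, one may accept a larger $\alpha$ in return for speed. \citet{gd} introduced Block-Nystr\"om for this purpose. It only factors matrices whose size is governed by the smaller quantity $d_{\alpha^2\lambda}(\A)$. The construction is simple, but its guarantees were proved with several substantial tools, which raises a question:
\begin{quote}
\textit{Do the guarantees of Block-Nystr\"om follow from the matrix Chernoff bound and elementary linear algebra?}
\end{quote}
We show that they do, once leverage score estimates are available. The following is Theorem~1 of \citet{gd}, with their bound $\tilde O(nm\cdot\alpha^{o(1)})$ in the third item improved to $\tilde O(nm)$.

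\begin{theorem}[Block-Nystr\"om]\label{t:main}
Let $\A\in\Real^{n\times n}$ be psd, let $\lambda>0$, $\alpha\ge1$, $\delta\in(0,1)$, and put $d=\max\{1,d_{\alpha^2\lambda}(\A)\}$. With probability at least $1-\delta$, we can build a psd matrix $\hat\A$ of rank at most $m=\tilde O(\alpha d)$, in factored form, in time $\tilde O\big((nm^2+m^3)/\alpha^2+nm\big)$, such that:
\begin{enumerate}
\item $\hat\A$ is a $\lambda$-regularized $6\alpha$-approximation of $\A$;
\item A product of $\hat\A$ with a vector takes $\tilde O(nm)$ time;
\item The inverse of $\M=\hat\A+\lambda\I$ can be applied in $\tilde O(nm)$ time: for every $\v\in\Real^n$ and $\epsilon\in(0,1/2)$, a vector $\u$ with $\|\u-\M^{-1}\v\|_\M\le\epsilon\|\M^{-1}\v\|_\M$ can be found in time $\tilde O(nm\log(1/\epsilon))$.
\end{enumerate}
\end{theorem}

As in \citet{gd}, the inverse is applied to a prescribed accuracy. The Euclidean error in item 3 is at most $\epsilon\|\v\|/\lambda$. The maximum in the definition of $d$ reflects that a block holds at least one landmark, and Appendix~\ref{a:small} shows how to drop it.

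\paragraph{Construction}
Draw independent lists $S_1,\dots,S_q$, each of $b=\tilde O(d)$ i.i.d.\ landmarks, by approximate $\alpha^2\lambda$-ridge leverage scores. Here $q=\tilde O(\alpha)$ and $m=qb$. With $\C_i=\A_{:,S_i}$ and $\W_i=\A_{S_i,S_i}$, the Block-Nystr\"om matrix is
\begin{align}
\hat\A=\frac1q\sum_{i=1}^q\hat\A_{S_i}=\frac1q\sum_{i=1}^q\C_i\W_i^\dagger\C_i^\top. \label{eq:construction}
\end{align}
Our values of $b$ and $q$, given in Section~\ref{s:analysis}, differ from the original ones only in logarithmic factors.

\paragraph{Key technical insights}
Two observations shorten the proof.
\begin{enumerate}
\item \textit{Bounding the bias by a second moment.} The residual $\A-\hat\A_S$ vanishes on the landmark rows and columns. It is therefore unchanged when multiplied on both sides by $\I-\theta\D$, for any diagonal $\D$ supported on the landmarks. We use half of a block to make the diagonal of the residual small, and let $\D$ be the importance weights of the other half. Expanding a square then gives the required lower bound on $\E[\hat\A_S]$.
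\item \textit{Fast inversion by doubling.} Dividing the regularizer by four worsens a preconditioner by a factor of four. One step of the form $\B\mapsto c_1\B-c_2\B\M\B$ wins this factor back, at the price of calling $\B$ twice. The number of blocks needed also doubles, so all levels cost the same, and the condition number grows only linearly with the number of levels. Each level is a fixed symmetric matrix, so there are no inner solves or tolerances to track.
\end{enumerate}

\subsection{Background and related work}

Averages of Nystr\"om approximations go back to \citet{kmt}. The construction \eqref{eq:construction} is due to \citet{gd}, and we know of no proof of their theorem other than theirs. We keep two of their ideas: comparing the average with its expectation by matrix Chernoff, and passing through a chain of averages with fewer blocks and larger regularizers. Such chains are developed in general by \citet{ds}.

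For the bias, \citet{gd} quote a bound of \citet{askotch} on the expected projection onto $O(d\log^3n)$ landmarks, which is proved by a reduction to determinantal point processes. For the inverse, they run the inexact accelerated method of \citet{js} at every level and the solver of \citet{dmy} at the last one, and then tune the ratio between levels against the accumulated overhead. We use none of these three results. Our bias argument in fact reproves the projection bound with $O(d\log n)$ landmarks (Appendix~\ref{a:projection}).

The techniques that we substitute have classical sources. The first half of our bias argument is the usual analysis of leverage score sampling \citep{bach,am,mm}. The second half is Maurey's empirical method \citep{pisier}, applied to a residual as in the adaptive sampling of \citet{drvw}. The quadratic step is the scaled Newton iteration for the inverse \citep{ps}, which \citet{bm} study as a preconditioner. Taking one such step per level is the W-cycle of algebraic multilevel iteration \citep{av}. In particular, \citet{bckz} used this cycle to obtain a logarithmic condition number for graph Laplacians on grids, and our Theorem~\ref{t:doubling} is the same mechanism. Our contribution is to show that these devices suffice for Block-Nystr\"om.

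\section{Preliminaries}

We count exact arithmetic operations, and reading an entry of $\A$ takes unit time. The notation $\tilde O$ hides factors polylogarithmic in $n$, $\alpha$ and $1/\delta$. We write $\preceq$ for the Loewner order and $\|\x\|_\M=\sqrt{\x^\top\M\x}$. Throughout,
\[
\mu=\alpha^2\lambda,\qquad \a_j=\A^{1/2}\e_j,\qquad \ell_j=\a_j^\top(\A+\mu\I)^{-1}\a_j .
\]
The $\ell_j$ are the $\mu$-ridge leverage scores. They sum to $d_\mu(\A)$, and $d=\max\{1,d_\mu(\A)\}\le n$.

For a list $S$ of coordinates, possibly with repetitions, let $\P_S$ be the orthogonal projection onto the span of $\{\a_j:j\in S\}$. Then $\hat\A_S=\A^{1/2}\P_S\A^{1/2}$. The residual $\R_S=\A-\hat\A_S=\A^{1/2}(\I-\P_S)\A^{1/2}$ therefore satisfies
\begin{align}
\mathbf 0\preceq\R_S\preceq\R_{S'}\preceq\A\quad\text{for }S'\subseteq S,
\qquad\text{and}\qquad \R_S\e_j=\mathbf 0\quad\text{for }j\in S. \label{eq:residual}
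\end{align}

We quote two results. The first is used only to compute the sampling probabilities.

\begin{lemma}[Lemma 6 and Theorem 8 of \citealp{mm}]\label{l:scores}
With probability at least $1-\delta$, in time $\tilde O(nd^2)$ one can compute numbers $\tilde\ell_j\in[\ell_j,3\ell_j]$ for all $j$.
\end{lemma}

Specifically, their Theorem 8 finds a weighted sampling matrix $\S$ with $\tilde O(d)$ columns such that $\Y=\A^{1/2}\S\S^\top\A^{1/2}+\mu\I$ lies between $\frac12(\A+\mu\I)$ and $\frac32(\A+\mu\I)$. Their Lemma 6 evaluates $\tilde\ell_j=\frac32\a_j^\top\Y^{-1}\a_j$ from the sampled columns of $\A$ and its diagonal. We sample coordinate $j$ with probability $p_j=(\tilde\ell_j+1/n)/\tilde d$, where $\tilde d=1+\sum_j\tilde\ell_j$. Thus
\begin{align}
p_j>0,\qquad \ell_j\le\tilde d\,p_j,\qquad d\le\tilde d\le4d. \label{eq:probabilities}
\end{align}

\begin{lemma}[Matrix Chernoff, Theorem 1.1 of \citealp{tropp}]\label{l:chernoff}
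Let $\Z_1,\dots,\Z_N$ be i.i.d.\ psd $n\times n$ matrices with positive definite mean $\bar\Z$, such that $\Z_i\preceq r\bar\Z$ almost surely. If $\xi,\delta\in(0,1)$ and $N\ge3r\xi^{-2}\log(2n/\delta)$, then with probability at least $1-\delta$,
\[
(1-\xi)\bar\Z\preceq\frac1N\sum_{i=1}^N\Z_i\preceq(1+\xi)\bar\Z .
\]
\end{lemma}

\section{Analysis of Block-Nystr\"om}\label{s:analysis}

We first bound the bias of one block and the fluctuations of an average of blocks. We then construct the approximate inverse, and finally add up the costs to prove Theorem~\ref{t:main}. Until then, fix probabilities satisfying \eqref{eq:probabilities}.

\subsection{Bounding the bias and the variance}

Let $s=\lceil24\tilde d\log(4n)\rceil$ and $b=2s$. A block $S$ consists of $b$ independent draws from $(p_j)$, and we write $\H=\E[\hat\A_S]$.

\begin{theorem}[Bias of one block]\label{t:bias}
For every $\nu\in(0,\mu]$, we have $\A+\nu\I\preceq3\sqrt{\mu/\nu}\,(\H+\nu\I)$.
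\end{theorem}

\begin{proof}
Split $S$ into halves $S'$ and $S''$. Define their importance weights
\[
\D'=\frac1s\sum_{j\in S'}\frac{\e_j\e_j^\top}{p_j},\qquad
\D=\frac1s\sum_{j\in S''}\frac{\e_j\e_j^\top}{p_j},
\]
which are independent and have mean $\I$. Put $\R=\R_{S'}$.

\emph{First half.} The matrix $\X=\A^{1/2}\D'\A^{1/2}+\mu\I$ is an average of $s$ independent copies of $\a_j\a_j^\top/p_j+\mu\I$, whose mean is $\A+\mu\I$. Since $\a_j\a_j^\top\preceq\ell_j(\A+\mu\I)$, each copy is at most $2\tilde d(\A+\mu\I)$. By Lemma~\ref{l:chernoff}, the event $\mathcal E$ that $\X\succeq\frac12(\A+\mu\I)$ has probability at least $1/2$. The symmetric matrix $\X$ acts as $\mu\I$ on the range of $\I-\P_{S'}$. So on $\mathcal E$ we have $\I-\P_{S'}\preceq\mu\X^{-1}\preceq2\mu(\A+\mu\I)^{-1}$, and hence
\[
\R_{jj}=\a_j^\top(\I-\P_{S'})\a_j\le2\mu\ell_j\le\mu sp_j\qquad\text{for all }j.
\]

\emph{Second half.} Fix $S'$ in $\mathcal E$. Separating the pairs of distinct draws from the pairs of equal draws gives
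\begin{align}
\E[\D\R\D\mid S']=\Big(1-\frac1s\Big)\R+\diag\Big(\frac{\R_{jj}}{sp_j}\Big)\preceq\R+\mu\I. \label{eq:moment}
\end{align}
Let $\theta=\sqrt{\nu/\mu}\le1$. By \eqref{eq:residual}, $\R_S\D=\mathbf 0$ and $\R_S\preceq\R$, so
\[
\R_S=(\I-\theta\D)\R_S(\I-\theta\D)\preceq(\I-\theta\D)\R(\I-\theta\D).
\]
Taking expectations and using \eqref{eq:moment},
\[
\E[\R_S\mid S']\preceq(1-\theta)^2\R+\theta^2\mu\I\preceq(1-\theta)\A+\nu\I .
\]
Thus $\E[\hat\A_S+\nu\I\mid S']$ is at least $\theta\A$ on $\mathcal E$, and it is psd outside $\mathcal E$. It follows that $\theta\A\preceq2(\H+\nu\I)$. Adding $\theta\nu\I\preceq\H+\nu\I$ finishes the proof.
\end{proof}

Every block satisfies $\hat\A_S\preceq\A$, so Theorem~\ref{t:bias} also supplies the bound $r$ in Lemma~\ref{l:chernoff}. We apply that lemma at a sequence of scales. Set
\[
K=\lfloor\log_2\alpha\rfloor,\qquad \xi=\frac1{4K+2},\qquad \eta=\frac{1+\xi}{1-\xi},\qquad
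q_0=\Big\lceil\frac{18}{\xi^2}\log\frac{2n(K+1)}\delta\Big\rceil,
\]
and for $0\le k\le K$ define
\[
q_k=2^kq_0,\qquad \nu_k=4^{K-k}\lambda,\qquad \M_k=\frac1{q_k}\sum_{i=1}^{q_k}\hat\A_{S_i}+\nu_k\I .
\]
We take $q=q_K$ in \eqref{eq:construction}, so that $\M_K=\hat\A+\lambda\I$.

\begin{theorem}[Spectral approximation]\label{t:spectral}
With probability at least $1-\delta$, the matrix $\hat\A$ is a $\lambda$-regularized $6\alpha$-approximation of $\A$, and
\begin{align}
\frac1{4\eta}\M_k\preceq\M_{k+1}\preceq\eta\M_k\qquad\text{for }0\le k<K. \label{eq:chain}
\end{align}
\end{theorem}

\begin{proof}
We have $\nu_k\le\mu$ and $\sqrt{\mu/\nu_k}=\alpha2^{k-K}\le2^{k+1}$. By Theorem~\ref{t:bias},
\[
\hat\A_{S_i}+\nu_k\I\preceq\A+\nu_k\I\preceq6\cdot2^k(\H+\nu_k\I).
\]
Lemma~\ref{l:chernoff} and a union bound show that, with probability at least $1-\delta$,
\[
(1-\xi)(\H+\nu_k\I)\preceq\M_k\preceq(1+\xi)(\H+\nu_k\I)\qquad\text{for all }k.
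\]
Since $\H+\nu_{k+1}\I$ lies between $\frac14(\H+\nu_k\I)$ and $\H+\nu_k\I$, this gives \eqref{eq:chain}. Also, $\hat\A\preceq\A$, and Theorem~\ref{t:bias} with $\nu=\lambda$ gives $\A+\lambda\I\preceq3\alpha(\H+\lambda\I)\preceq6\alpha\M_K$, because $\xi\le1/2$.
\end{proof}

\subsection{Fast inversion via recursive doubling}

The matrix $\M_0$ involves only $\tilde O(d)$ landmarks, so we can invert it directly. The next statement, which is deterministic, carries this inverse along the chain.

\begin{theorem}[Doubling]\label{t:doubling}
Let $\M_0,\dots,\M_K$ be positive definite matrices satisfying \eqref{eq:chain} for some $\eta\ge1$. Put $\kappa_k=(k+1)\eta^{2k}$, $\sigma=1/(4\eta)$ and $\tau_k=\eta\kappa_k$, and define
\begin{align}
\B_0=\M_0^{-1},\qquad \B_{k+1}=\frac{(\sigma+\tau_k)\B_k-\B_k\M_{k+1}\B_k}{\sigma\tau_k}. \label{eq:doubling}
\end{align}
Then $\M_k^{-1}\preceq\B_k\preceq\kappa_k\M_k^{-1}$ for all $0\le k\le K$.
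\end{theorem}

\begin{proof}
The claim holds for $k=0$. If it holds for $k$, then \eqref{eq:chain} gives $\sigma\M_{k+1}^{-1}\preceq\B_k\preceq\tau_k\M_{k+1}^{-1}$. So $\Y=\M_{k+1}^{1/2}\B_k\M_{k+1}^{1/2}$ has its spectrum in $[\sigma,\tau_k]$, and
\[
\M_{k+1}^{1/2}\B_{k+1}\M_{k+1}^{1/2}=f(\Y),\qquad\text{where}\quad f(x)=\frac{x(\sigma+\tau_k-x)}{\sigma\tau_k}.
\]
This concave parabola equals $1$ at both ends of the interval, and its maximum is
\[
\frac{(\sigma+\tau_k)^2}{4\sigma\tau_k}\le\frac{\tau_k}{4\sigma}+1=\eta^2\kappa_k+1\le\kappa_{k+1}.
\]
Hence $\I\preceq f(\Y)\preceq\kappa_{k+1}\I$, which is the claim for $k+1$.
\end{proof}

\begin{remark}\label{r:kappa}
Our choice $\eta=1+2/(4K+1)$ gives $\eta^{2K}<e$, so $\kappa_K<3(K+1)$.
\end{remark}

\subsection{Proof of Theorem \ref{t:main}}

Apply Lemma~\ref{l:scores} and then Theorem~\ref{t:spectral}, each with failure probability $\delta/2$, and suppose that both succeed. This gives item 1. The rank of $\hat\A$ is at most $m=qb$. Since $q\ge2^{K+1}>\alpha$ and $b\ge d$, we have $\alpha d\le m=\tilde O(\alpha d)$.

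\paragraph{Building the data structure}
The scores cost $\tilde O(nd^2)$. Reading all the $\C_i$ costs $O(nm)$, and computing all the $\W_i^\dagger$ costs $O(qb^3)=\tilde O(\alpha d^3)$. Next, write $\M_0=\U\V^\top+\nu_0\I$, where $\V$ concatenates the $\C_i$ and $\U$ concatenates the $\C_i\W_i^\dagger/q_0$ for $i\le q_0$. Both have $\tilde O(d)$ columns, so the factors in the Woodbury formula
\[
\B_0=\nu_0^{-1}\big(\I-\U(\nu_0\I+\V^\top\U)^{-1}\V^\top\big)
\]
take $\tilde O(nd^2)$ time to compute. The inner matrix is invertible because $\V^\top\U$ has the same nonzero eigenvalues as the psd matrix $\U\V^\top$. As $d\le m/\alpha$, the total time is
\[
\tilde O(nd^2+\alpha d^3+nm)=\tilde O\big((nm^2+m^3)/\alpha^2+nm\big).
\]

\paragraph{Applying $\hat\A$}
Multiplying a vector by one block $\C_i\W_i^\dagger\C_i^\top$ takes $O(nb+b^2)=\tilde O(nd)$ time. Summing over the $q$ blocks gives item 2.

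\paragraph{Applying the inverse}
The matrices $\B_k$ are never formed. By \eqref{eq:doubling}, a product with $\B_{k+1}$ needs two products with $\B_k$, one with $\M_{k+1}$, and $O(n)$ further operations. So a product with $\B_K$ uses $2^{K-k}$ products with $\M_k$ for each $1\le k\le K$, at cost $\tilde O(2^knd)$ each. It also uses $2^K$ products with $\B_0$, at cost $\tilde O(nd)$ each. The total is $\tilde O((K+1)2^Knd)=\tilde O(nm)$.

Finally, with $\M=\M_K$, run the iteration
\[
\u_0=\mathbf 0,\qquad \u_{t+1}=\u_t+\kappa_K^{-1}\B_K(\v-\M\u_t).
\]
Each step multiplies $\M^{1/2}(\u_t-\M^{-1}\v)$ by $\I-\kappa_K^{-1}\M^{1/2}\B_K\M^{1/2}$, whose norm is at most $1-1/\kappa_K$ by Theorem~\ref{t:doubling}. By Remark~\ref{r:kappa}, $\lceil3(K+1)\log(1/\epsilon)\rceil$ steps reach relative error $\epsilon$. This proves item 3.\qed

\section{Conclusions}

We proved the main theorem on Block-Nystr\"om from a second moment identity, the matrix Chernoff bound, and the range of a parabola. The argument keeps the original construction and applies its regularized inverse in time nearly linear in $nm$.

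\appendix

\section{Effective dimension below one}\label{a:small}

We show that Theorem~\ref{t:main} also holds with $m=\tilde O(\alpha d_\mu(\A))$, apart from the unavoidable $O(n)$ time for reading the diagonal of $\A$ or a vector. Compute $t=\tr(\A)/\mu$, and note that $d_\mu(\A)\ge t/(1+t)$.

If $t\ge1$, then $d\le2d_\mu(\A)$ and nothing changes. If $t\le1/\alpha$, then $\A\preceq\alpha\lambda\I$, so $\hat\A=\mathbf 0$ suffices. Otherwise, apply Theorem~\ref{t:main} with $\alpha'=\alpha t$ and $\lambda'=\lambda/t$. Since $\alpha'^2\lambda'=\tr(\A)$, the effective dimension is at most one. We obtain $\hat\A'$ with $m=\tilde O(\alpha t)=\tilde O(\alpha d_\mu(\A))$ in time $\tilde O(nm)$. Then $\hat\A=t\hat\A'\preceq\A$ satisfies $\hat\A+\lambda\I=t(\hat\A'+\lambda'\I)$, which gives items 2 and 3. Item 1 follows from
\[
\A+\lambda\I\preceq\A+\lambda'\I\preceq6\alpha'(\hat\A'+\lambda'\I)=6\alpha(\hat\A+\lambda\I).
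\]

\section{The expected projection bound}\label{a:projection}

This appendix is not needed for Theorem~\ref{t:main}. It shows that our blocks, of size $O(d\log(4n))$, satisfy the bound that \citet{gd} take from \citet{askotch}:
\[
\E[\P_S]\succeq\tfrac12\A(\A+\mu\I)^{-1}.
\]
In the proof of Theorem~\ref{t:bias}, replace the scalar $\theta$ by $\boldsymbol\Theta=\A(\A+\mu\I)^{-1}$. As before, $\R_S\preceq(\I-\D\boldsymbol\Theta)^\top\R(\I-\D\boldsymbol\Theta)$. On $\mathcal E$, inequality \eqref{eq:moment} and $\R\preceq\A$ give
\[
\E[\R_S\mid S']\preceq(\I-\boldsymbol\Theta)\A(\I-\boldsymbol\Theta)+\mu\boldsymbol\Theta^2=\mu\boldsymbol\Theta .
\]
Hence $\H\succeq\frac12(\A-\mu\boldsymbol\Theta)=\frac12\A^{1/2}\boldsymbol\Theta\A^{1/2}$. The ranges of $\P_S$ and $\boldsymbol\Theta$ lie in the range of $\A$, so multiplying on both sides by $(\A^{1/2})^\dagger$ proves the bound.

\end{document}
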